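\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[Thm]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Very Ampleness over an Elliptic Curve]{A Short Proof of the Very
Ampleness Criteria for Projective Bundles over an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alzati--Bertolini--Besana criteria for very ampleness on
$\PP^2$-bundles over an elliptic curve are deduced from one slope
inequality. The same argument gives a necessary and sufficient numerical
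condition in every rank.
\end{abstract}
\maketitle

\section{Introduction}

On a projective bundle $X=\PP(E)$ over a curve, the ampleness of a divisor
$D\equiv aT+bf$ depends only on $a$, $b$ and the minimal slope $\mu^-(E)$
\cite{Mi} (the notation is fixed in Section \ref{notation}). Very ampleness
is more delicate. Suppose that the curve is elliptic and $a\ge1$. Butler's
theorem on normal generation \cite{Bu} shows that $b+a\mu^-(E)>2$ is
sufficient. For indecomposable $E$, Gushel settled the case $a=1$, and
Biancofiore and Livorni the case of rank $2$ and odd degree; see
\cite[Sections 2.4 and 3]{ABB}. Alzati, Bertolini and Besana \cite{ABB} then
treated rank $3$, obtaining Theorem \ref{A} below. They restrict $D$ to a
smooth ruled surface through two given points. This requires a Bertini
argument, a vanishing lemma based on Atiyah's rules for tensor products, an
analysis of the surfaces that can occur, the classification in rank $2$, and
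Butler's theorem.

The proof given here needs none of these. If $D$ does not separate a
subscheme $Z$ of length two, Serre duality produces a symmetric form on the
generic fibre of $E$. We divide by its radical and compare degrees. The
result is a quotient bundle $G$ of $E$ with
\begin{equation}\label{key}
b+a\mu^-(G)\le \frac{2}{\rk G},
\end{equation}
and all the sufficient conditions follow from this inequality.

The closest earlier argument is in Dao's proof of Fujita's very ampleness
conjecture for projective bundles over curves \cite[Section 2.1]{Dao}, which
builds on \cite{CKMS}. The symmetric form, the passage to $G$ and the use of
slopes all appear there. Dao first uses global generation to exclude
subschemes of fibres, then extends the form to $E$ with poles, proves that
its contraction has rank at most one at a point, and estimates the order of
vanishing of an exterior power. In genus one this gives the bound
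$1+1/\rk G$ in place of $2/\rk G$, under the hypothesis $b+a\mu^-(E)>1$. That
bound does not exclude $G=E$ in the boundary case $b+a\mu^-(E)=\frac43$ of
(a2) below. Our new step is to restrict one argument of the form to the
linear forms vanishing on $Z$. The form then has no poles, so the four steps
just listed disappear, and so does the hypothesis.

Section \ref{prelim} collects standard facts on vector bundles. Section
\ref{rankr} proves (\ref{key}) and deduces that, in any rank $r\ge2$, a
divisor with $a\ge1$ is very ample exactly when
\[
a\lceil q\mu^-(E)\rceil+bq\ge3\qquad\text{for } q=1,\dots,r.
\]
Section \ref{rank3} sets $r=3$ and reads off the following result.

\begin{introthm}[{\cite[Theorem 4.5]{ABB}}]\label{A}
Suppose that $E$ has rank $3$ and degree $d$ on an elliptic curve. For a
divisor $D\equiv aT+bf$ on $\PP(E)$ with $a\ge2$, put $\nu=b+a\mu^-(E)$.
\begin{itemize}
\item[(a)] Assume that $E$ is indecomposable.
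 \begin{itemize}
 \item[(a1)] For $d\equiv0\pmod 3$, $D$ is very ample exactly when $\nu\ge3$.
 \item[(a2)] For $d\equiv1\pmod 3$, $D$ is very ample whenever $\nu>1$.
 \item[(a3)] For $d\equiv2\pmod 3$, $D$ is very ample whenever $\nu>\frac43$.
 \end{itemize}
\item[(b)] Assume that $E$ is decomposable. Then $\nu\ge3$ is sufficient for
very ampleness. It is also necessary, unless $E=E_1\oplus E_2$ with $E_1$ a
line bundle, $E_2$ indecomposable of rank $2$ and odd degree, and
$\deg E_1>\frac12\deg E_2$. For these bundles it is not necessary.
\end{itemize}
\end{introthm}

The hypothesis $a\ge2$ is the standing assumption made at the end of
\cite[Section 2.4]{ABB}, and it cannot be dropped (Remark \ref{aone}).
Corollary \ref{table} also decides the cases that Theorem \ref{A} leaves
open.

\section{General Results and Preliminaries}\label{prelim}

\subsection{Notation}\label{notation}
We work over $\mathbb C$. Throughout, $C$ is an elliptic curve, $E$ is a
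vector bundle of rank $r\ge2$ on $C$, and $\pi:X=\PP(E)\to C$ is the bundle of
one-dimensional quotients of $E$. The tautological line bundle is $\cT$, and
$T$, $f$ are the numerical classes of $\cT$ and of a fibre. We fix
\[
D=\cT^{\otimes a}\otimes\pi^*B\equiv aT+bf,\qquad b=\deg B.
\]
We assume $a\ge1$, since otherwise $D$ is not ample on the fibres. Then
$\pi_*D=S^aE\otimes B$.

The slope of a nonzero vector bundle $V$ on a curve is
$\mu(V)=\deg V/\rk V$. Quotient bundles are understood to be nonzero, and $V$
counts as a quotient of itself. The least slope of a quotient bundle of $V$
is $\mu^-(V)$; it is the last slope in the Harder--Narasimhan filtration. One
has $\mu^-(V_1\oplus V_2)=\min_i\mu^-(V_i)$. Saturating and dualizing shows
that
\begin{equation}\label{sub}
\deg W\le-(\rk W)\,\mu^-(V)\qquad\text{for every subsheaf } W\subset V^*.
\end{equation}

\subsection{General Results}
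We use two classical facts. For the second, which holds in every genus, see
\cite[Section 3]{Mi}.

\begin{Prop}\label{atiyah}
Let $V$ be an indecomposable bundle on an elliptic curve.
\begin{itemize}
\item[i)] $\mu^-(V)=\mu(V)$.
\item[ii)] If $\mu(V)$ is an integer, then $V$ has a quotient line bundle of
degree $\mu(V)$.
\end{itemize}
\end{Prop}
\begin{proof}
If $A$, $A'$ are semistable and $\mu(A)>\mu(A')$, then
$\Ext^1(A',A)=\Hom(A,A')^*=0$. So the Harder--Narasimhan filtration splits,
which gives i). By \cite[Theorem 5]{At}, an indecomposable bundle of degree
zero is a successive extension of copies of one line bundle of degree zero.
Twisting gives ii).
\end{proof}

\begin{Prop}\label{sym}
For a nonzero bundle $V$ on $C$ and $n\ge0$, one has
$\mu^-(S^nV)\ge n\mu^-(V)$.
\end{Prop}
\begin{proof}
We recall the usual covering argument. On an elliptic curve a bundle $W$ with
$\mu^-(W)>1$ is globally generated, since
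$H^1(W(-P))^*=\Hom(W,\cO(P))=0$ for every point $P$. Let $\rho:C'\to C$ be an
isogeny of degree $m$. The Harder--Narasimhan filtration of $\rho^*V$ is
Galois invariant and descends to $C$, so $\mu^-(\rho^*V)=m\mu^-(V)$. Hence
$\rho^*V\otimes M^{-1}$ is globally generated when $M$ is a line bundle of
degree $\lceil m\mu^-(V)\rceil-2$. For a quotient bundle $Q$ of $S^nV$, the
bundle $\rho^*Q\otimes M^{-n}$ is then globally generated, so it has
nonnegative degree. Thus $m\mu(Q)\ge n(m\mu^-(V)-2)$. Divide by $m$ and let
$m\to\infty$.
\end{proof}

\subsection{Preliminaries}
The following well-known consequence is needed only for the necessary
conditions.

\begin{Lem}\label{line}
A nonzero bundle $V$ on an elliptic curve has a quotient line bundle of
degree at most $\lceil\mu(V)\rceil$.
\end{Lem}
\begin{proof}
Passing to an indecomposable summand of least slope, we may assume that $V$
is indecomposable. If $\mu(V)$ is an integer, apply Proposition \ref{atiyah}.
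Otherwise take a line bundle $M$ of degree $\lceil\mu(V)\rceil$. Then
$\deg(V^*\otimes M)>0$, so Riemann--Roch gives a nonzero map $V\to M$. Its
image is the required quotient.
\end{proof}

\section{Rank $r$}\label{rankr}

The next lemma is the main step.

\begin{Lem}\label{main}
If $D$ is not very ample, then $E$ has a quotient bundle $G$ with
$(\rk G)\,(b+a\mu^-(G))\le2$.
\end{Lem}
\begin{proof}
There is a subscheme $Z\subset X$ of length two such that
$H^0(D)\to H^0(D_{|Z})$ is not surjective. Consider the subsheaves
\[
E'=\pi_*(\cI_Z\otimes\cT)\subset E,\qquad
K=\pi_*(\cI_Z\otimes D)\subset S^aE\otimes B.
\]
Both are kernels of maps to sheaves of length two, so they have colength at
most two. Since $a\ge1$, the line bundle $D$ is very ample over every affine
open subset of $C$. Therefore the sequence
\[
0\to K\to S^aE\otimes B\to\pi_*(D_{|Z})\to0
\]
is exact. The choice of $Z$ forces $H^1(K)\ne0$, and Serre duality gives a
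nonzero map $\psi:K\to\cO_C$. A product vanishes on $Z$ as soon as one factor
does, so $\psi$ defines a map
\begin{equation}\label{pairing}
E'\otimes(S^{a-1}E\otimes B)\to\cO_C,\qquad v\otimes w\mapsto\psi(vw).
\end{equation}

At the generic point $\eta$ of $C$, after trivializing $B$, the map $\psi$ is
a nonzero symmetric $a$-linear form on $E_\eta$. Its radical
\[
\{v\in E_\eta:\ \psi(vw)=0\text{ for all }w\in S^{a-1}E_\eta\}
\]
is the generic fibre of a subbundle $N\ne E$. Let $G=E/N$ and $s=\rk G$. The
image $G'$ of $E'$ in $G$ has colength at most two.

By symmetry, (\ref{pairing}) vanishes when any of its $a$ arguments from $E$
lies in $N$. This holds at $\eta$, and hence everywhere because $\cO_C$ is
torsion free. So (\ref{pairing}) descends to
$G'\otimes(S^{a-1}G\otimes B)$ and gives a map
\[
G'\to(S^{a-1}G\otimes B)^*.
\]
This map is injective at $\eta$ by the definition of $N$, and thus injective,
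as $G'$ is torsion free. By (\ref{sub}) and Proposition \ref{sym},
\[
s\mu^-(G)-2\ \le\ \deg G-2\ \le\ \deg G'\ \le\
-s\bigl((a-1)\mu^-(G)+b\bigr).
\]
Comparing the two ends proves the lemma.
\end{proof}

\begin{Thm}\label{criterion}
The divisor $D$ is very ample if and only if the integers
\[
c_q=a\lceil q\mu^-(E)\rceil+bq,\qquad q=1,\dots,r,
\]
are all at least $3$.
\end{Thm}
\begin{proof}
Assume that all $c_q\ge3$. Let $G$ be any quotient bundle of $E$. Choose a
quotient bundle $Q$ of $G$ with $\mu(Q)=\mu^-(G)$, and put $q=\rk Q$. As $Q$
is also a quotient of $E$, we have $\deg Q\ge\lceil q\mu^-(E)\rceil$. Hence
\[
q\,(b+a\mu^-(G))=a\deg Q+bq\ge c_q\ge3.
\]
Since $\rk G\ge q$, it follows that $(\rk G)(b+a\mu^-(G))\ge3$. By Lemma
\ref{main}, $D$ is very ample.

Conversely, assume that $D$ is very ample and fix $q$. Take an isogeny
$\rho:C'\to C$ of degree $q$. The bundle $\rho^*E$ has a quotient of slope
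$q\mu^-(E)$. By Lemma \ref{line} it therefore has a quotient line bundle $L$
with $\deg L\le\lceil q\mu^-(E)\rceil$. This defines a morphism $h:C'\to X$
with $\pi h=\rho$ and $h^*\cT=L$. The curve $\Gamma=h(C')$ dominates $C$, so
it is not rational. In the embedding given by $D$ it is thus neither a line
nor a conic, and
\[
3\le D\cdot\Gamma\le\deg h^*D=a\deg L+bq\le c_q.\qedhere
\]
\end{proof}

\begin{rem}
Theorem \ref{criterion} disagrees with some of the statements for higher rank
in \cite[Section 5]{ABB}. Let $E$ be the sum of a line bundle of degree $2$
and an indecomposable bundle of rank $3$ and degree $1$. Then
$D\equiv11T-3f$ satisfies the hypotheses of \cite[Theorem 5.2 ii)]{ABB}, but
$c_3=2$, so $D$ is not very ample. The proof there relies, through
\cite[Lemma 4.3]{ABB}, on the absence of effective divisors of class $T-f$,
and this fails for our $E$. Theorem \ref{A} is not affected.
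\end{rem}

\section{Rank 3}\label{rank3}

Let $r=3$ and $\nu=b+a\mu^-(E)$. The denominator of $\mu^-(E)$ is at most
$3$, so there are four cases.

\begin{Cor}\label{table}
For $r=3$ and $a\ge2$, the last column below is necessary and sufficient for
$D$ to be very ample.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|l}
\mu^-(E)\bmod\mathbb Z&c_1&c_2&c_3&\text{condition}\\ \hline
0&\nu&2\nu&3\nu&\nu\ge3\\
\frac13&\nu+\frac{2a}3&2\nu+\frac a3&3\nu&\nu\ge1\\
\frac23&\nu+\frac a3&2\nu+\frac{2a}3&3\nu&
 \nu\ge1\text{ and }\nu+\frac a3>2\\
\frac12&\nu+\frac a2&2\nu&3\nu+\frac a2&\nu>1
\end{array}
\]
\end{Cor}
\begin{proof}
The middle columns come from
$c_q=q\nu+a\bigl(\lceil q\mu^-(E)\rceil-q\mu^-(E)\bigr)$. These numbers are
integers, so $c_q\ge3$ is equivalent to $c_q>2$. The four conditions say,
respectively, that $c_1\ge3$, that $c_3\ge3$, that $c_1,c_3\ge3$, and that
$c_2\ge3$. In each row the condition, together with $a\ge2$, makes the
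remaining entries greater than $2$. Now apply Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $E$ is indecomposable, then $\mu^-(E)=d/3$ by Proposition \ref{atiyah}.
The first two rows give (a1) and (a2). The third gives (a3), because
$\nu>\frac43$ and $a\ge2$ imply $\nu+\frac a3>2$.

If $E$ is decomposable, then $\mu^-(E)$ is the least slope of its
indecomposable summands, which have rank $1$ or $2$. This is an integer
unless $E$ is one of the exceptional bundles of (b), so for all other $E$ the
first row gives the assertion. For an exceptional bundle
$\mu^-(E)=\frac12\deg E_2$, and by the last row $D$ is very ample exactly when
$\nu>1$. Thus $\nu\ge3$ is sufficient. It is not necessary, since $a=2$ and
$b=2-\deg E_2$ give $\nu=2$.
\end{proof}

\begin{rem}\label{aone}
The values of $c_q$ in the table are also valid for $a=1$. So in that case
$\nu\ge3$ is still sufficient, and it is still necessary when $\mu^-(E)$ is
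an integer. But (a2) and (a3) fail for $a=1$. If $E$ is indecomposable of
degree $4$ or $5$ and $D\equiv T$, then $\nu=\frac43$ or $\frac53$
respectively, while $c_1=2$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{ABB} A. Alzati, M. Bertolini, G. M. Besana,
\emph{Numerical criteria for very ampleness of divisors on projective bundles
over an elliptic curve}, Canad. J. Math. \textbf{48} (1996), 1121--1137.
Numbering as in arXiv:alg-geom/9702013.

\bibitem{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{Bu} D. C. Butler, \emph{Normal generation of vector bundles over a
curve}, J. Differential Geom. \textbf{39} (1994), 1--34.

\bibitem{CKMS} J. Chen, A. K\"uronya, Y. Mustopa, J. Stix,
\emph{Convex Fujita numbers: projective bundles}, arXiv:2405.11099 (2024).

\bibitem{Dao} K. Dao, \emph{Fujita's very ampleness conjecture for
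$\PP^{n-1}$-bundles over curves}, arXiv:2611.09532 (2026).

\bibitem{Mi} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a
minimal variety}, Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math.
\textbf{10} (1987), 449--476.

\end{thebibliography}
\end{document}
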